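\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[boxruled]{algorithm2e}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\tmu}{\tilde{\mu}}

\title{On Exact $k$-Means with $\alpha$-Center Proximity by Random Restarts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Euclidean $k$-means becomes exactly solvable if one optimizes only over clusterings that are balanced and $\alpha$-center proximal. Deshpande, Louis and Singh proved this for every $\alpha>1$, with a running time linear in the number of points and in the dimension. Their proof encloses each pair of clusters in disjoint balls, shows by a Chernoff bound that one large sample represents every cluster, and enumerates the partitions of that sample.

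We give a short, self-contained proof that needs none of these three steps. Averaging the proximity condition over a cluster bounds its variance. It follows that the following trial, repeated often enough, finds the optimum: choose $k$ centers, each the average of a few uniformly random data points, and send every point to its nearest center. When each cluster must contain at least $\omega n/k$ points, the running time is $O((2k/\omega)^{2kt}\,nd)$ with $t=\lceil 8(\alpha+1)/(\alpha-1)^3\rceil$. This improves the original bound in each of $k$, $\omega$ and $\alpha$. The proof also handles outliers.
\end{abstract}

\section{Introduction}

The $k$-means objective is a standard way to score a division of data into groups. Let $X\subset\R^d$ be a set of $n$ points. A \emph{clustering} of $X$ is a partition into nonempty sets $C_1,\ldots,C_k$. If $\mu_i$ denotes the mean of $C_i$, its \emph{cost} is $\sum_{i=1}^k\sum_{x\in C_i}\norm{x-\mu_i}^2$. Minimizing the cost is NP-hard already for $k=2$ \cite{ADHP09}. A minimizer may also be unsatisfactory, since it can have tiny clusters, or points that are almost tied between two centers. Deshpande, Louis and Singh \cite{DLS19} therefore proposed to minimize only over clusterings that have neither defect.

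\begin{definition}[Center Proximity and Balance]\label{def:feasible}
Let $\alpha>1$ and $\omega>0$. A clustering $C_1,\ldots,C_k$ with means $\mu_1,\ldots,\mu_k$ is \emph{$\alpha$-center proximal} if
\begin{equation}\label{eq:prox}
\norm{x-\mu_j}>\alpha\norm{x-\mu_i}\qquad\text{whenever } x\in C_i \text{ and } j\neq i .
\end{equation}
It is \emph{balanced} if $|C_i|\geq \omega n/k$ for every $i$. It is \emph{feasible} if it has both properties.
\end{definition}

These conditions are constraints on the output. Nothing is assumed about the unconstrained optimum, and one input may have many feasible clusterings. No clustering is balanced when $\omega>1$, so we take $\omega\leq 1$ throughout. The same paper considers the following variant.

\begin{definition}[Feasibility with Outliers]\label{def:outliers}
Let $Z\subseteq X$ have $z$ points. A clustering $C_1,\ldots,C_k$ of $X\setminus Z$ is \emph{feasible with $z$ outliers} if it satisfies \eqref{eq:prox}, every cluster has at least $\omega n/k$ points, and $\norm{y-\mu_j}>\alpha\norm{x-\mu_i}$ for all $i,j\in[k]$, $x\in C_i$ and $y\in Z$.
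\end{definition}

\subsection{Our results}

We give a simpler proof of the main theorem of \cite{DLS19} (Theorem~1.3 there), in the following explicit form.

\begin{theorem}\label{thm:main}
Let $\alpha>1$, $0<\omega\leq1$ and $t=\lceil 8(\alpha+1)/(\alpha-1)^3\rceil$. On any set of $n$ points in $\R^d$, Algorithm~\ref{alg:restarts} runs in time
\[
O\!\left((2k/\omega)^{2kt}\,nd\right).
\]
It never returns an infeasible clustering. If a feasible clustering exists, then with probability at least $1-1/e$ the algorithm returns one whose cost is exactly the minimum over all feasible clusterings.
\end{theorem}

\begin{remark}
The exponent $2kt\log_2(2k/\omega)$ is polynomially bounded in $k$, $1/\omega$ and $1/(\alpha-1)$. This is the guarantee written $O(2^{\mathrm{poly}(k/\omega(\alpha-1))}nd)$ in \cite{DLS19}. Explicitly, for $\alpha\leq2$ we have $t\leq25/(\alpha-1)^3$, so the exponent is at most $100\,(k/(\omega(\alpha-1)))^3$. For $\alpha\geq2$ we have $t\leq24$. (Here, as in \cite{DLS19}, the dependence on $k$ does not disappear as $\alpha\to\infty$: both algorithms compute at least $nk$ distances.) For $\alpha\leq2$ and $k\geq2$, the factors multiplying $nd$ are
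\[
2^{O\left(\frac{k^2\log^2k}{\omega(\alpha-1)^4}\right)}\ \text{ in \cite{DLS19}},
\qquad\qquad
2^{O\left(\frac{k\log(k/\omega)}{(\alpha-1)^3}\right)}\ \text{ here}.
\]
In particular, for fixed $k$ and $\alpha$, the dependence on $1/\omega$ drops from exponential to polynomial.
\end{remark}

We keep the plan of \cite{DLS19}, which is to estimate the means by sampling, assign each point to its nearest estimate, and test the result. Two changes remove most of the work.

The first is to measure a cluster by its variance instead of its diameter. The error of a sample mean is governed by the variance, and \eqref{eq:prox}, squared and averaged over a cluster, already is a bound on the variance. So there is no need to construct enclosing balls, to locate them, or to pass from radii to diameters to variances. The variance bound is also sharper, and saves a factor $1/(\alpha-1)$ in the exponent.

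The second is to give each center its own independent sample. In \cite{DLS19} a single sample must serve all clusters with constant probability, which takes a Chernoff bound, union bounds over the clusters, and an enumeration of partitions. We only ask that the $i$th sample happen to lie inside $C_i$ and have a typical mean. The $k$ success probabilities then multiply.

A few more lines give the theorem on outliers, which is stated for $\alpha<2$ in \cite[Theorem~1.6]{DLS19}.

\begin{theorem}\label{thm:outliers}
Let $\alpha$, $\omega$ and $t$ be as in Theorem~\ref{thm:main}, and let $z$ be given. If some clustering is feasible with $z$ outliers, then one of minimum cost can be found with probability at least $1-1/e$ in time $O((2k/\omega)^{2kt}\,nd)$.
\end{theorem}

We do not revisit the lower bounds of \cite{DLS19}, or its variant without the balance constraint.

\subsection{Related Work}

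\paragraph{Center Proximity}
Awasthi, Blum and Sheffet \cite{ABS12} introduced center proximity as a consequence of the perturbation resilience of Bilu and Linial \cite{BL12}. The closest work to ours is \cite{DLS19}, and we know of no other proof of its main theorem. The factor $(\alpha-1)/(\alpha+1)$ in Proposition~\ref{prop:geom} below appears there, and in Agarwal et al.\ \cite{ACMTW20}, as the relative gap between two enclosing balls. Bressan et al.\ \cite{BCLP21} derive from center proximity a margin proportional to the diameter of a cluster.

\paragraph{Sampling Based Methods}
Inaba, Katoh and Imai \cite{IKI94} introduced the estimation of cluster means from small samples, and the second moment calculation in Proposition~\ref{prop:sampling} is theirs. It underlies linear time approximation schemes such as that of Kumar, Sabharwal and Sen \cite{KSS04}. Ashtiani, Kushagra and Ben-David \cite{AKB16} combine sample means with a margin condition to recover clusters exactly, with the help of same-cluster queries. Guessing the labels of a sample and conditioning on a correct guess is a familiar device. Daniely, Linial and Saks \cite[Corollary~2.6]{DLS12} use it to count balanced clusterings that satisfy an average-distance analogue of \eqref{eq:prox}.

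\paragraph{Other Notions of Stability}
Ostrovsky et al.\ \cite{ORSS06} assume that the optimal cost with $k$ centers is much smaller than with $k-1$ centers. Under that hypothesis they too bound the variance of a cluster by a multiple of the squared distance between means, and they use this to analyze Lloyd-type approximation algorithms.

\subsection{Notation}

For a nonempty set $A\subseteq X$, let $\mu(A)$ be its mean and let $\sigma(A)^2=\frac1{|A|}\sum_{y\in A}\norm{y-\mu(A)}^2$ be its variance. We abbreviate $\mu_i=\mu(C_i)$ and $\sigma_i=\sigma(C_i)$. We fix
\[
\delta=\frac{\alpha-1}{\alpha+1}\cdot\frac{\sqrt{\alpha^2-1}}{2},
\qquad\text{so that}\qquad
t=\left\lceil\frac{8(\alpha+1)}{(\alpha-1)^3}\right\rceil=\left\lceil\frac{2}{\delta^2}\right\rceil .
\]
A point $\tmu\in\R^d$ is a \emph{good estimate} for $A$ if $\norm{\tmu-\mu(A)}\leq\delta\,\sigma(A)$. An arithmetic operation, a comparison, and a uniform draw of an index from $[n]$ each take unit time.

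\section{Geometry of Center Proximal Clusterings}

The only geometric fact we need is that good estimates classify every point correctly.

\begin{proposition}\label{prop:geom}
Let $C_1,\ldots,C_k$ satisfy \eqref{eq:prox}, and let $\tmu_i$ be a good estimate for $C_i$ for each $i$. Then $\norm{x-\tmu_i}<\norm{x-\tmu_j}$ whenever $x\in C_i$ and $j\neq i$.
\end{proposition}

\begin{proof}
Let $D=\norm{\mu_i-\mu_j}$. By \eqref{eq:prox}, every $y\in C_i$ satisfies
\[
\alpha^2\norm{y-\mu_i}^2<\norm{y-\mu_j}^2=\norm{y-\mu_i}^2+2\langle y-\mu_i,\mu_i-\mu_j\rangle+D^2 .
\]
Average over $y\in C_i$. The inner product averages to zero, leaving $(\alpha^2-1)\sigma_i^2<D^2$. By symmetry the same holds for $\sigma_j$, and hence
\begin{equation}\label{eq:variance}
\delta(\sigma_i+\sigma_j)<\frac{2\delta D}{\sqrt{\alpha^2-1}}=\frac{\alpha-1}{\alpha+1}\,D .
\end{equation}
Now put $a=\norm{x-\mu_i}$ and $b=\norm{x-\mu_j}$. The condition $b>\alpha a$ rearranges to $b-a>\frac{\alpha-1}{\alpha+1}(a+b)$, and $a+b\geq D$. By the triangle inequality and \eqref{eq:variance},
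\[
\norm{x-\tmu_j}-\norm{x-\tmu_i}\;\geq\; b-a-\delta(\sigma_i+\sigma_j)\;>\;0 .\qedhere
\]
\end{proof}

\subsection{Cluster Recovery by Random Restarts}

\begin{algorithm}[ht]
\caption{Balanced $\alpha$-center proximal $k$-means by random restarts}
\label{alg:restarts}
\KwIn{a set $X\subset\R^d$ of $n$ points, and parameters $k$, $\alpha$, $\omega$.}
\KwOut{a feasible clustering, or ``none found''.}
Run $N=\lceil 2^k(k/\omega)^{kt}\rceil$ independent trials, each with the following steps.
\begin{enumerate}
\item For each $i\in[k]$, let $\tmu_i$ be the average of $t$ fresh, independent, uniform draws from $X$.
\item Split $X$ into $k$ parts by sending each point to its nearest $\tmu_i$, breaking ties arbitrarily.
\item If every part has at least $\omega n/k$ points, compute the means of the parts. If these means satisfy \eqref{eq:prox}, accept the clustering and compute its cost.
\end{enumerate}
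Return the cheapest accepted clustering, or ``none found'' if no trial accepts.
\end{algorithm}

The analysis uses one fact about Step~1, which we prove in Section~\ref{sec:sampling}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Step~3 accepts a partition exactly when it is a feasible clustering. Fix a feasible clustering $C_1,\ldots,C_k$ of minimum cost. It suffices that some trial produce it.

By Proposition~\ref{prop:sampling}, $\tmu_i$ is a good estimate for $C_i$ with probability at least $\frac12(\omega/k)^t$. The $k$ estimates of a trial are independent, so all are good with probability at least $p=2^{-k}(\omega/k)^{kt}$. In that event Step~2 produces $C_1,\ldots,C_k$, by Proposition~\ref{prop:geom}. Since $N\geq1/p$, the probability that no trial produces it is at most $(1-p)^N\leq1/e$.

A trial takes time $O(ktd+knd)=O(kt\,nd)$. We have $N\leq2(2k/\omega)^{kt}$ and $kt\leq(2k/\omega)^{kt}$, so the total time is $O((2k/\omega)^{2kt}\,nd)$.
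\end{proof}

\subsection{Center Proximity with Outliers}

\begin{proof}[Proof of Theorem~\ref{thm:outliers}]
Modify Algorithm~\ref{alg:restarts} in two places. Step~2 discards the $z$ points farthest from $\{\tmu_1,\ldots,\tmu_k\}$, using linear time selection. Step~3 tests Definition~\ref{def:outliers}, whose extra condition compares one minimum with one maximum. A trial still takes time $O(kt\,nd)$.

Fix an optimal solution $C_1,\ldots,C_k$ with outlier set $Z$. As before, with probability at least $1-1/e$ some trial has good estimates for all $k$ clusters. Consider such a trial, and let $r=\max_i\max_{x\in C_i}\norm{x-\mu_i}$. Since $\sigma_i\leq r$, each estimate is within $\delta r$ of its mean. So every point of $X\setminus Z$ is within $(1+\delta)r$ of some estimate, whereas every point of $Z$ is farther than $(\alpha-\delta)r$ from all of them. As $\delta\leq(\alpha-1)/2$, the discarded set is exactly $Z$. Proposition~\ref{prop:geom} shows that the remaining points are split into $C_1,\ldots,C_k$.
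\end{proof}

\section{Sampling}\label{sec:sampling}

It remains to bound the probability that a single estimate is good.

\begin{proposition}\label{prop:sampling}
Let $A\subseteq X$ have at least $\omega n/k$ points, and let $\tmu$ be the average of independent uniform draws $y_1,\ldots,y_t$ from $X$. Then $\tmu$ is a good estimate for $A$ with probability at least $\frac12(\omega/k)^t$.
\end{proposition}

\begin{proof}
All $t$ draws lie in $A$ with probability at least $(\omega/k)^t$. Condition on this event. The draws are then independent and uniform in $A$, so the vectors $y_s-\mu(A)$ are independent with mean zero. The cross terms therefore vanish in
\[
\E\norm{\tmu-\mu(A)}^2=\frac1{t^2}\sum_{s,s'=1}^t\E\langle y_s-\mu(A),\,y_{s'}-\mu(A)\rangle=\frac{\sigma(A)^2}{t}\leq\frac{\delta^2\sigma(A)^2}{2}.
\]
By Markov's inequality, a nonnegative random variable is at most twice its expectation with probability at least $1/2$. Hence $\tmu$ is good with conditional probability at least $1/2$.
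\end{proof}

\end{document}
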